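\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\par\vspace{1ex}\noindent{\bf Proof.}\ }
{\hspace*{\fill}$\square$\par\vspace{2ex}}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cf}{{\cal F}}
\newcommand{\cc}{{\cal C}}
\newcommand{\cw}{{\cal W}}
\newcommand{\cm}{{\cal M}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Mixing factors in joinings of systems\\ disjoint from weak mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

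\begin{abstract}
We construct an automorphism which is disjoint from all weakly mixing automorphisms and has an ergodic self-joining with a mixing factor. This factor can be of rank one, or have countable Lebesgue spectrum. Hence joinings preserve neither disjointness from all mixing automorphisms nor disjointness from all mildly mixing ones.

More generally, let $T$ be any aperiodic ergodic automorphism. Let $R$ be an ergodic automorphism which has positive local rank, or is generated by the range of a weak limit of its powers, or is generated by functions whose spectral measures are carried by sets of Hausdorff dimension less than one. Then $T$ has a Rokhlin cocycle extension $\til T$, disjoint from exactly the same automorphisms as $T$, such that $\til T\times R$ is spanned by two copies of $\til T$.
\end{abstract}

\section*{Introduction}

Given a class $\cc$ of automorphisms of standard probability spaces, one can form the class $\cc^\perp$ of ergodic automorphisms disjoint from all its members. A basic question, going back to Furstenberg \cite{Fu}, is which operations preserve $\cc^\perp$. The model case is that of K-automorphisms. There $\cc^\perp$ is the class of zero entropy. It is closed under joinings, and this is why every system has a largest factor in it, the Pinsker factor.

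For the class $\cw$ of weakly mixing automorphisms the question has been studied by means of Rokhlin cocycles, that is, of skew products
$$
T_\Theta(x,y)=(Tx,\Theta_x(y)),\qquad \Theta:X\to{\rm Aut}(Y,\nu).
$$
Glasner and Weiss \cite{Gl-We} used them to find non-distal elements of $\cw^\perp$, and Glasner \cite{Gl0} proved that $\cw^\perp$ is not closed under ergodic joinings. The theory was then developed for cocycles $\Theta_x=S_{\varphi(x)}$, where $S$ is an action of a locally compact group, by Lema\'nczyk and Parreau \cite{Le-Pa,Le-Pa2}, Danilenko and Lema\'nczyk \cite{Da-Le}, and Austin and Lema\'nczyk \cite{Au-Le}. In these works the obstructions to lifting are groups of $L^\infty$-eigenvalues. In particular, under natural ergodicity assumptions, the property of being a multiplier\footnote{A {\em multiplier} of $\cc^\perp$ is an ergodic automorphism whose ergodic joinings with members of $\cc^\perp$ all belong to $\cc^\perp$.} lifts if the group extension $T_\varphi$ has only countably many eigenvalues \cite{Au-Le}. The eigenvalue group of a conservative ergodic transformation can carry the spectrum of a weakly mixing automorphism, but never that of a mildly mixing one \cite{Fu-We}.

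This leaves room for a better theory for the class $\cm$ of mixing automorphisms. Parreau \cite{Pa} proved that every non-mixing automorphism has a non-trivial factor disjoint from all mixing ones. Disjointness from mixing and its multipliers have recently been studied by Farhangi, Moreira and Zelada \cite{FMZ}. It is natural to ask whether $\cm^\perp$ is closed under ergodic joinings, so that mixing would have its own Pinsker factor. To our knowledge this has not been decided before.

We show that the answer is negative, even if one starts from the much smaller class $\cw^\perp$. The main result (Theorem~\ref{main} together with Propositions~\ref{rank}--\ref{thin}) reads as follows.

\begin{quote}\em
Let $T$ be an aperiodic ergodic automorphism. Let $R$ be an ergodic automorphism spanned by factors, each of which
\begin{itemize}
\item[\rm(a)] has positive local rank, or
\item[\rm(b)] is generated by the range of a weak limit of powers $R^{n_j}$, $n_j\to\infty$, or
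\item[\rm(c)] is generated by functions whose spectral measures are carried by sets of Hausdorff dimension less than one.
\end{itemize}
Then $T$ has an extension $\til T=T_\Theta$, disjoint from exactly the same automorphisms as $T$, such that $\til T\times R$ is spanned by two factors isomorphic to $\til T$.
\end{quote}

Class (a) contains all aperiodic ergodic automorphisms of finite rank, among them the mixing ones of rank one. Class (b) contains the rigid automorphisms and the factors of \cite{Pa}. Class (c) contains mixing Gaussian automorphisms having factors with countable Lebesgue spectrum. Taking for $T$ an irrational rotation, we obtain each of these systems as a factor of an ergodic self-joining of an element of $\cw^\perp$.

The result can be compared with the theorem of Smorodinsky and Thouvenot \cite{Sm-Th}, by which every zero entropy system is a factor of an ergodic self-joining of a Bernoulli shift. A process can be hidden by adding independent uniform noise to it, and recovered from the sum and the noise. Elements of $\cw^\perp$ have zero entropy, so no such noise is available here. We use instead a hierarchy of noises whose entropy per unit of time tends to zero. The principle is that of additive secret sharing with short shares (cf.\ \cite{BGI}).

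The noises come from two sources. For (b) and (c) they are obtained by approximating the names of $R$ in real linear spaces of small dimension. For (a) we approximate them by binary linear codes. This is possible because Hankel matrices are not rigid in the sense of complexity theory, as was discovered by Dvir and Liu \cite{Dv-Li} following \cite{Al-Wi} and \cite{Dv-Ed}. We give a short proof of the weak form of this fact that we need.

\section{Preliminaries}

We fix notation and recall a few standard facts. All spaces are standard probability spaces, and equalities between sets or $\sigma$-algebras hold modulo null sets.

\subsection{Joinings and disjointness}
Two automorphisms are {\em disjoint} if product measure is their only joining. Disjointness passes to factors. An automorphism is ergodic if and only if it is disjoint from all identities. Ergodic rotations belong to $\cw^\perp$. Every ergodic extension of $T$ is of the form $T_\Theta$. We refer to \cite{Gl} for these facts. A system is {\em spanned} by a family of factors if they generate its $\sigma$-algebra.

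\subsection{Markers, local rank and thin sets}
Let $T$ be an aperiodic ergodic automorphism of $(X,\mu)$. Suppose that the return times to $B\subset X$ are at most $r$, and let $L\geq r$. Then
\beq\label{marker}
\mbox{\em there is $B'\subset B$ whose return times lie in $[L,3L]$.}
\eeq
Indeed, by exhaustion choose $B'\subset B$ maximal among the sets whose return times are at least $L$. By aperiodicity and maximality, almost every point of $B$ is at distance less than $L$ from $B'$ along its orbit. So the return times to $B'$ are at most $2L+r$.

An ergodic automorphism $R$ of $(Z,\rho)$ has {\em positive local rank} if there are $b>0$ and Rokhlin towers $U_j$ of heights $h_j\to\infty$, with $\rho(U_j)\geq b$, such that the following holds: for every measurable set $F$ there are unions $F_j$ of levels of $U_j$ with $\rho((F\cap U_j)\triangle F_j)\to0$. Aperiodic ergodic automorphisms of finite rank have this property, see \cite{Fe}.

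Put $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. We regard spectral measures as measures on $\T$. A Borel set $E\subset\T$ will be called {\em thin} if for every $\vep>0$ it can be covered by countably many arcs, of lengths $\lambda_j\in(0,1/3)$, with
$$
\sum_j\lambda_j\log(1/\lambda_j)<\vep.
$$
Sets of Hausdorff dimension less than one are thin. So are reflections and countable unions of thin sets.

\subsection{Two estimates on compact groups}
All groups below are compact, metrizable and Abelian, and are written additively. Each carries its Haar probability measure and an invariant metric bounded by~1. We write $|a|$ for the distance from $a$ to $0$. Finite products carry the maximum metric.

Let $p:A\to A'$ be a Borel map between such groups and let $\delta>0$. There is a constant $K$ such that
\beq\label{lusin}
\E|p(a)-p(a')|\leq\delta+K\,\E|a-a'|
\eeq
for every pair of Haar distributed random elements $a,a'$ of $A$, whatever their joint law. Indeed, by Lusin's theorem $p$ is uniformly continuous on a compact set of measure at least $1-\delta/3$. On that set $|p(a)-p(a')|\leq\delta/3+K|a-a'|$ for a suitable $K$.

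We also use McDiarmid's inequality \cite{McD}. Suppose that $F$ is a real function of $n$ independent random variables, and that changing one variable changes $F$ by at most $\Delta$. Then
\beq\label{mcd}
\mathbb P(|F-\E F|>t)\leq2\exp\bigl(-2t^2/(n\Delta^2)\bigr).
\eeq

\section{Tools}\label{tools}

Throughout this section $R$ is an automorphism of $(Z,\rho)$. We isolate the property of $R$ used in the construction, and verify it in the cases (a), (b) and (c).

\subsection{Codes and compressible automorphisms}
An {\em observable} is a measurable map $\beta:Z\to A$ into a group. An observable $\beta':Z\to C$ is called an {\em $\vep$-code of length $r$} for $\beta$ if there is a Borel map
$$
c=(c_0,\ldots,c_{r-1}):C\to A^r,
$$
the {\em decoder}, which takes at most $e^{\vep r}$ values and satisfies
\beq\label{code}
\frac1r\sum_{i<r}\int_Z\int_C\bigl|c_i(u+\beta'(z))-c_i(u)-\beta(R^iz)\bigr|\,du\,d\rho(z)\leq\vep.
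\eeq
The decoder need not be a homomorphism. Each of the words $c(u)$ and $c(u+\beta'(z))$ is independent of $z$ and has small entropy, while their difference is close to the $\beta$-name of $z$.

A family $\cf$ of observables is {\em self-coding} if it is invariant under composition with $R^{\pm1}$ and each member has, for every $\vep>0$, an $\vep$-code which is a finite tuple of members of $\cf$. We call $R$ {\em compressible} if its $\sigma$-algebra is generated by a self-coding family. A union of self-coding families is self-coding. Therefore
\beq\label{span}
\mbox{\em an automorphism spanned by compressible factors is compressible.}
\eeq
We denote by $\cf^*$ the set of finite tuples whose entries are members of $\cf$ or zero observables.

\begin{Lemma}\label{length}
Let $\cf$ be self-coding, $\beta\in\cf^*$ and $\vep>0$. For every sufficiently large $r$, the observable $\beta$ has an $\vep$-code of length $r$ in $\cf^*$.
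\end{Lemma}
\begin{proof}
First let $\beta\in\cf$, and let $\beta'$ be an $\vep/2$-code of length $n$ with decoder $c$. For $r=qn+s$, $0\leq s<n$, take the code $(\beta'\circ R^{jn})_{j<q}$ with the decoder
$$
(u_j)_{j<q}\mapsto(c(u_0),\ldots,c(u_{q-1}),0,\ldots,0).
$$
It takes at most $e^{\vep r/2}$ values, and the left side of (\ref{code}) is at most $\vep/2+n/r$. A zero observable is coded by itself, with decoder $0$. For a tuple with $d$ entries, take the tuple of their $\vep/d$-codes of a common length.
\end{proof}

\subsection{Lemma on Hankel matrices}
The following is a weak form of the theorem of \cite{Dv-Li}. The proof applies the polynomial method of Croot, Lev and Pach \cite{CLP}, in the manner of \cite{Dv-Ed}, to binary digits.

\begin{Lemma}\label{hankel}
There is a sequence $\kappa_m\to0$ with the following property. For $n=2^m$ and any $w:\Z\to\F_2$ there is a subspace $V\subset\F_2^n$, with $\dim V\leq\kappa_mn$, such that each of the words
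$$
(w(x+y))_{0\leq y<n},\qquad 0\leq x<n,
$$
is at Hamming distance at most $\kappa_mn$ from $V$.
\end{Lemma}
\begin{proof}
Let $x_i,y_i$, $0\leq i<m$, be the binary digits of $x,y$. Let $s_i=x_i+y_i\in\{0,1,2\}$ be their sums as integers. Then $w(x+y)$ is a function of $(s_i)$. The three functions
$$
P_0(s)=1,\qquad P_1(s)=1+s\bmod2,\qquad P_2(s)=1_{\{s=2\}}
$$
form a basis of the $\F_2$-valued functions on $\{0,1,2\}$. Hence
$$
w(x+y)=\sum_{d\in\{0,1,2\}^m}w_d\prod_iP_{d_i}(s_i),\qquad w_d\in\F_2.
$$
Let $W(x,y)$ be the part of this sum over $\sum d_i\leq0.8m$.

Put $\omega(1)=0$, $\omega(0)=1$, $\omega(2)=2$. Then $P_d(s)=0$ whenever $d>\omega(s)$. It follows that $W(x,y)=w(x+y)$ as soon as $\sum\omega(s_i)\leq0.8m$. For uniform independent $x,y$, the variables $\omega(s_i)$ are i.i.d.\ with mean $3/4$. So $W(x,y)\neq w(x+y)$ for a proportion at most $\tau_m$ of the pairs, where $\tau_m\to0$ does not depend on $w$.

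Over $\F_2$ we have $P_1(s_i)=1+x_i+y_i$ and $P_2(s_i)=x_iy_i$. Thus $W$ is a multilinear polynomial of degree at most $0.8m$ in the digits. Each monomial has degree at most $0.4m$ in the digits of $x$, or degree at most $0.4m$ in those of $y$. Grouping the monomials accordingly, we see that the matrix $W$ has rank at most
$$
2\sum_{j\leq0.4m}\binom mj=o(n).
$$
At most $\sqrt{\tau_m}\,n$ rows of the matrix $(w(x+y))$ differ from the corresponding rows of $W$ in more than $\sqrt{\tau_m}\,n$ places. Let $V$ be spanned by these rows and by the rows of $W$.
\end{proof}

\subsection{Automorphisms of positive local rank}

\begin{Prop}\label{rank}
An ergodic automorphism of positive local rank is compressible.
\end{Prop}
\begin{proof}
For measurable $\phi:Z\to\F_2$ put
$$
D_r(\phi)=\min_{V}\Bigl(\dim V+\int_Z{\rm dist}\bigl((\phi(R^iz))_{i<r},V\bigr)\,d\rho(z)\Bigr),
$$
where $V$ runs over the subspaces of $\F_2^r$ and dist is the Hamming distance. This sequence is subadditive in $r$, so $D(\phi)=\lim D_r(\phi)/r=\inf D_r(\phi)/r$ exists. Taking sums of subspaces, and taking $V=\{0\}$, we get
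$$
D(\phi+\phi')\leq D(\phi)+D(\phi'),\qquad D(\phi)\leq\rho(\phi\neq0).
$$

It suffices to prove that $D$ vanishes identically. Indeed, suppose that $D_r(\phi)\leq\vep r$ and that $V$ attains the minimum. Let $\beta'(z)$ be an element of $V$ nearest to the name of $z$, and let $c:V\to\F_2^r$ be the inclusion. Then $c(u+\beta'(z))-c(u)=\beta'(z)$, so $\beta'$ is an $\vep$-code for $\phi$. In a basis of $V$ it is a tuple of $\F_2$-valued functions. Thus these functions form a self-coding family.

Let $D^*\leq1$ be the supremum of $D(\phi)/\rho(\phi\neq0)$ over non-zero $\phi$. Fix $\phi$, and take the towers $U_j$ from the definition of local rank. There are functions $\phi_j$, constant on the levels of $U_j$ and zero outside $U_j$, such that $\rho(\phi1_{U_j}\neq\phi_j)\to0$.

Choose $n=2^m$ with $h_j/2<n\leq h_j$. Let $w(s)$ be the value of $\phi_j$ on level $s$, and put $w(s)=0$ for $s\notin[0,h_j)$. An orbit segment of length $n$ meets at most two passages through the tower. Hence every $\phi_j$-name of length $n$ is a sum of at most two words $(w(s+i))_{i<n}$ with $-n\leq s<2n$. Applying Lemma~\ref{hankel} to three translates of $w$ gives $D_n(\phi_j)\leq5\kappa_mn$. So $D(\phi_j)\to0$, and
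$$
D(\phi)\leq D(\phi1_{Z\setminus U_j})+o(1)\leq D^*\rho(\{\phi\neq0\}\setminus U_j)+o(1).
$$
Since $h_j\to\infty$, every weak limit point of $1_{U_j}$ is $R$-invariant. By ergodicity it is a constant, which is at least $b$. Therefore $D(\phi)\leq(1-b)D^*\rho(\phi\neq0)$. This gives $D^*\leq(1-b)D^*$, so $D^*=0$.
\end{proof}

\subsection{Real codes}
Let $H$ be an $R$-invariant linear space of real square-integrable functions. The $\T$-valued observables $\xi\bmod1$, $\xi\in H$, generate the same $\sigma$-algebra as $H$, because the values $\xi/n\bmod1$, $n\geq1$, determine $\xi$. We code them by means of the following lemma.

\begin{Lemma}\label{real}
Let $\xi$ and $h_q$ be real square-integrable functions, $b_{i,q}$ real numbers and $Q_q$ positive integers, where $0\leq i<r$ and $q$ runs over a finite set. Assume that $2\sum_q\log Q_q\leq\vep r$ and
$$
\frac1r\sum_{i<r}\Bigl(\Bigl\|\xi\circ R^i-\sum_qb_{i,q}h_q\Bigr\|_2
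+\sum_{q:\,b_{i,q}\neq0}\frac{\|h_q\|_2+|b_{i,q}|}{Q_q}\Bigr)\leq\vep.
$$
Then $(h_q/Q_q\bmod1)_q$ is an $\vep$-code of length $r$ for $\xi\bmod1$.
\end{Lemma}
\begin{proof}
For $u\in\T$, with representative $\{u\}\in[0,1)$, put $[u]_Q=\lfloor Q^2\{u\}\rfloor/Q$. This function takes $Q^2$ values. Define
$$
c_i(u)=\sum_qb_{i,q}[u_q]_{Q_q}\bmod1.
$$
Then $c$ takes at most $\prod Q_q^2\leq e^{\vep r}$ values.

Fix $h\in\R$. Outside a set of $u$ of measure at most $|h|/Q$ we have $\{u+h/Q\}=\{u\}+h/Q$, and then
$$
\bigl|[u+h/Q]_Q-[u]_Q-h\bigr|\leq1/Q.
$$
For a given $i$, apply this with $h=h_q(z)$ to each $q$ such that $b_{i,q}\neq0$. The exceptional pairs $(u,z)$ have measure at most $\sum\|h_q\|_2/Q_q$, the sum being over these $q$, and there the integrand in (\ref{code}) is at most~1. Elsewhere it is at most
$$
\Bigl|\xi(R^iz)-\sum_qb_{i,q}h_q(z)\Bigr|+\sum_q|b_{i,q}|/Q_q.
$$
Integration gives (\ref{code}).
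\end{proof}

\subsection{Factors generated by weak limits of powers}

\begin{Prop}\label{weak}
Suppose that $R^{n_j}\to V$ in the weak operator topology of $L^2(Z,\rho)$, where $n_j\to+\infty$. Then the factor generated by the range of $V$ is compressible. In particular, rigid automorphisms are compressible, and every ergodic non-mixing automorphism has a non-trivial compressible factor.
\end{Prop}
\begin{proof}
Let $H$ be the closure of the image under $V$ of the real functions. The operator $V$ is normal and commutes with $R$. Hence $H$ is $R$-invariant and $VH$ is dense in $H$.

Fix $\xi\in H$ and $\vep>0$, and choose $f\in H$ with $\|\xi-Vf\|_2<\vep/4$. By the Banach--Saks theorem there are integers $0<s_1<s_2<\cdots$ such that, for all large $n$,
$$
\Bigl\|\xi-\frac1n\sum_{j\leq n}f\circ R^{s_j}\Bigr\|_2<\vep/2.
$$
Take such an $n$ and put $r=s_n$. Form a random set $J\subset\{0,\ldots,2r-1\}$ by including each integer independently with probability $n^{-1/2}$. For $q\in J$ put
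$$
h_q=f\circ R^q,\qquad Q_q=n^2,\qquad b_{i,q}=n^{-1/2}\,1_{\{s_1,\ldots,s_n\}}(q-i).
$$
Computing the variance of a sum of independent terms, we obtain for each $i<r$
$$
\E\Bigl\|\sum_{q\in J}b_{i,q}h_q-\frac1n\sum_{j\leq n}f\circ R^{i+s_j}\Bigr\|_2^2\leq n^{-1/2}\|f\|_2^2.
$$
By Markov's inequality we can fix $J$ so that $|J|\leq6n^{-1/2}r$ and the average over $i$ of these squared norms is at most $3n^{-1/2}\|f\|_2^2$. Then
$$
2\sum_{q\in J}\log Q_q\leq24\,r\,n^{-1/2}\log n,\qquad
\sum_{q:\,b_{i,q}\neq0}\frac{\|h_q\|_2+|b_{i,q}|}{Q_q}\leq\frac{\|f\|_2+1}n.
$$
For large $n$ Lemma~\ref{real} applies. Since $h_q/Q_q\in H$, the family $\{\xi\bmod1:\xi\in H\}$ is self-coding.

For a rigid automorphism we can take $V={\rm Id}$. For an ergodic non-mixing one we can choose $V$ so that it does not vanish on the functions of zero mean.
\end{proof}

\subsection{Factors generated by functions with thin spectrum}

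\begin{Prop}\label{thin}
The factor generated by the functions whose spectral measures are carried by thin sets is compressible.
\end{Prop}
\begin{proof}
The real functions with this property form an $R$-invariant linear space $H$, which generates the factor in question. Fix $\xi\in H$ and $0<\eta<1$. Cover a thin set carrying the spectral measure of $\xi$ by arcs $I_j$, of lengths $\lambda_j<1/3$, with $\sum\lambda_j\log(1/\lambda_j)<\eta^2$. In particular $\sum\lambda_j<\eta^2$. Let $\xi_j$ be the spectral projection of $\xi$ on $I_j\setminus\bigcup_{j'<j}I_{j'}$. Keep finitely many indices $j$, so that $\|\xi-\sum_j\xi_j\|_2<\eta$.

Choose $\theta_j\in I_j$ and put $\ell_j=\lceil\eta/\lambda_j\rceil$. For $0\leq s<\ell_j$ we have
$$
\|\xi_j\circ R^s-e(s\theta_j)\xi_j\|_2\leq2\pi\eta\|\xi_j\|_2.
$$
Let $r$ be a common multiple of the $\ell_j$. For $0\leq i<r$ write $i=v_j\ell_j+s_j$ with $0\leq s_j<\ell_j$. The errors for different $j$ lie in orthogonal spectral subspaces, so
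$$
\Bigl\|\xi\circ R^i-{\rm Re}\sum_je(s_j\theta_j)\,\xi_j\circ R^{v_j\ell_j}\Bigr\|_2\leq\eta+2\pi\eta\|\xi\|_2.
$$

We use Lemma~\ref{real}, taking for the $h_q$ the real and imaginary parts of $\xi_j\circ R^{v\ell_j}$, $0\leq v<r/\ell_j$. They belong to $H$. To those with index $j$ we assign $Q_q=\lceil1/\lambda_j\rceil\leq\lambda_j^{-2}$. For each $i$ and $j$, at most two of them have a non-zero coefficient $b_{i,q}$, and $|b_{i,q}|\leq1$. Hence
$$
\sum_{q:\,b_{i,q}\neq0}\frac{\|h_q\|_2+|b_{i,q}|}{Q_q}\leq2(\|\xi\|_2+1)\eta^2
$$
and
$$
2\sum_q\log Q_q\leq\sum_j\frac{8r}{\ell_j}\log\frac1{\lambda_j}\leq8\eta r.
$$
As $\eta$ is arbitrary, the family $\{\xi\bmod1:\xi\in H\}$ is self-coding.
\end{proof}

\section{Lifting disjointness and spanning products by Rokhlin cocycle extensions}

In this section $T$ acts on $(X,\mu)$ and $R$ on $(Z,\rho)$. By (\ref{span}) and Propositions~\ref{rank}--\ref{thin}, the following theorem contains the statement made in the Introduction.

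\begin{Th}\label{main}
Let $T$ be aperiodic and ergodic, and let $R$ be compressible. There is an ergodic extension $\til T$ of $T$, acting on a space $(\til X,\til\mu)$, with the following properties.
\begin{itemize}
\item[\rm(i)] Every automorphism disjoint from $T$ is disjoint from $\til T$.
\item[\rm(ii)] There is a factor map $\Phi$ from $\til T\times R$ onto $\til T$ which is independent of the coordinate $z\in Z$ and, together with the coordinate $\til x\in\til X$, generates the product $\sigma$-algebra.
\end{itemize}
\end{Th}

We construct $\til T$ in Sections~\ref{form} and~\ref{choice}, and prove (i) and (ii) in Sections~\ref{disj} and~\ref{second}. Fix a self-coding family $\cf$ for $R$, and a sequence $\alpha_1,\alpha_2,\ldots$ in $\cf$ generating the $\sigma$-algebra of $Z$.

\subsection{Form of the extension}\label{form}
We will choose sets $X=B_0\supset B_1\supset\cdots$ such that the return times to $B_k$ lie in $[L_k,r_k]$, where $r_k=3L_k$, $L_0=1$ and $L_{k+1}\geq r_k$. Put
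$$
t_k(x)=\min\{t\geq0:T^{-t}x\in B_k\},\qquad n_k(x)=t_{k+1}(x)-t_k(x).
$$
Then $0\leq t_k<r_k$ and $0\leq n_k<r_{k+1}$. For all $t$ and $n$,
\beq\label{prob}
\mu(t_k=t)\leq\mu(B_k)\leq\frac1{L_k},\qquad
\mu(n_k=n)\leq\frac{r_k}{L_{k+1}}=\frac{3r_k}{r_{k+1}}.
\eeq
The second estimate follows from the first, since $n_k=n$ implies $n\leq t_{k+1}<n+r_k$.

We will also choose groups $A_k$, with $A_0=\{0\}$, and Borel maps
$$
p_{k,n}:A_{k+1}\to A_k,\qquad 0\leq n<r_{k+1},
$$
each sending Haar measure to Haar measure. Define
$$
\til X=\bigl\{(x,a_0,a_1,\ldots):\ a_k=p_{k,n_k(x)}(a_{k+1})\ \mbox{for all }k\bigr\}.
$$
This is an inverse limit of the spaces $X\times A_k$, and $\til\mu$ is the inverse limit of their product measures. Thus, given $x$, each $a_k$ is Haar distributed. For $j\leq k$ we have $a_j=P^x_{j,k}(a_k)$, where
$$
P^x_{j,k}=p_{j,n_j(x)}\circ\cdots\circ p_{k-1,n_{k-1}(x)}.
$$
One can think of $a_k$ as a label attached to the piece of orbit between two consecutive visits to $B_k$.

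For almost every $x$ we have $Tx\notin B_k$ for all large $k$. For such $k$, $t_k(Tx)=t_k(x)+1$ and $n_k(Tx)=n_k(x)$. Let $\til T$ replace $x$ by $Tx$ and keep $a_k$ unchanged for these $k$; the remaining labels are then determined. The fibres over $x$ and $Tx$ are inverse limits of sequences with the same tail, so this is a measure-preserving bijection between them. Hence $\til T$ is an automorphism extending $T$.

\subsection{Choice of the parameters}\label{choice}
Along with the above data we construct observables $\beta_k:Z\to A_k$ in $\cf^*$, starting from $\beta_0=0$.

Let $H_k\subset L^2(X\times A_k)$ consist of the functions with zero mean on almost every fibre $\{x\}\times A_k$. Viewed in $L^2(\til\mu)$, these spaces increase, and their union is dense in $L^2(\til\mu)\ominus L^2(\mu)$. The space $H_k$ is spanned by the {\em elementary} functions $g\ot\chi$, where $|g|\leq1$ and $\chi$ is a non-trivial character of $A_k$. As soon as $A_k$ is defined, fix a dense sequence $(f_{k,l})_{l\geq1}$ in $H_k$.

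Suppose that $B_j,A_j,\beta_j$ have been chosen for $j\leq k$, and $p_{j,n}$ for $j<k$. We proceed in three steps.

\medskip\noindent{\bf Accuracy.} Choose a finite set $\Psi_k\subset H_k$ of elementary functions and a number $D_k\geq1$ with the following property. Each $f_{j,l}$ with $j,l\leq k$ is within $2^{-k}$, in $L^2$, of a linear combination of elements of $\Psi_k$ whose coefficients have absolute sum at most $D_k$. Put $\eta_k=2^{-k}D_k^{-2}$.

There are only finitely many maps $P^x_{j,k}$, $j\leq k$, $x\in X$. Choose $K_k\geq1$ so that (\ref{lusin}) holds for all of them with $\delta=2^{-k-1}$ and $K=K_k$. Then take $\vep_k>0$ such that
\beq\label{eps}
3r_kK_k\vep_k\leq2^{-k-1},\qquad \vep_k\leq\frac{\eta_k^3}{400\,r_k^2}.
\eeq

\medskip\noindent{\bf The code and the twist.} Take a large $L_{k+1}$, and choose $B_{k+1}\subset B_k$ by (\ref{marker}). By Lemma~\ref{length}, $\beta_k$ has an $\vep_k$-code $\beta_k':Z\to C_k$ of length $r_{k+1}$ in $\cf^*$. Let $c^k=(c^k_n)_{n<r_{k+1}}$ be its decoder.

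Put $\ell_k=\lceil\eta_kL_{k+1}\rceil$. For words $\gamma,w\in A_k^{r_{k+1}}$ and $\psi=g\ot\chi\in\Psi_k$, write
$$
\psi^{w}(x)=g(x)\,\chi\bigl(w_{n_k(x)}+\gamma_{n_k(x)}\bigr).
$$

\begin{Lemma}\label{twist}
If $L_{k+1}$ is large enough, one can choose $\gamma\in A_k^{r_{k+1}}$ and a set $G_k\subset X\times X$ with $\mu\ot\mu(G_k)\geq1-4\eta_k$ such that the following holds for $(x,x')\in G_k$. None of the points $T^lx$, $T^lx'$, $1\leq l<\ell_k$, belongs to $B_{k+1}$, and
\beq\label{decor}
\Bigl|\frac1{\ell_k}\sum_{l<\ell_k}\psi_1^{w}(T^lx)\,\ov{\psi_2^{w'}(T^lx')}\Bigr|\leq\eta_k
\eeq
for all $\psi_1,\psi_2\in\Psi_k$ and all $w,w'$ in the range of $c^k$.
\end{Lemma}
\begin{proof}
Write $L=L_{k+1}$, $\ell=\ell_k$ and $\eta=\eta_k$. Call $(x,x')$ regular if the condition on visits to $B_{k+1}$ holds and $|t_{k+1}(x)-t_{k+1}(x')|\geq r_k$. By (\ref{prob}), the other pairs have measure at most $2\eta+2r_k/L$. This is at most $3\eta$ for large $L$.

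Fix a regular pair, and fix $\psi_1,\psi_2,w,w'$. Let the coordinates of $\gamma$ be independent and Haar distributed. For $0\leq l<\ell$ we have
$$
t_{k+1}(x)+l-r_k<n_k(T^lx)\leq t_{k+1}(x)+l,
$$
and similarly for $x'$. Hence $n_k(T^lx)\neq n_k(T^lx')$, and every term of the sum in (\ref{decor}) has mean zero. At most $2\ell$ coordinates of $\gamma$ occur in the sum, each in at most $2r_k$ terms. Changing one of them therefore changes the average by at most $4r_k/\ell$. Apply (\ref{mcd}), with $t=\eta/2$, to the real and imaginary parts. We find that (\ref{decor}) fails with probability at most $4\exp(-\eta^2\ell/(64r_k^2))$.

The decoder takes at most $e^{3\vep_kL}$ values. So the probability that (\ref{decor}) fails for some $\psi_1,\psi_2,w,w'$ is at most
$$
4|\Psi_k|^2\exp\Bigl(6\vep_kL-\frac{\eta^3L}{64r_k^2}\Bigr).
$$
By (\ref{eps}) this is less than $\eta$ for large $L$. By Fubini's theorem there is a $\gamma$ for which the regular pairs where a failure occurs have measure at most $\eta$. Let $G_k$ consist of the remaining regular pairs.
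\end{proof}

Fix such an $L_{k+1}$ and such a word, and denote the word by $\gamma^k$.

\medskip\noindent{\bf The next level.} Let $\alpha^{k+1}:Z\to A'_{k+1}$ be the tuple of all $\alpha_j\circ R^t$ with $j\leq k+1$ and $0\leq t<r_{k+1}$. Define
\beq\label{next}
\begin{split}
&A_{k+1}=C_k\times A_k\times A'_{k+1},\qquad \beta_{k+1}=(\beta'_k,0,\alpha^{k+1}),\\
&p_{k,n}(u,d,b)=c^k_n(u)+d+\gamma^k_n.
\end{split}
\eeq
Then $\beta_{k+1}\in\cf^*$. Because of the term $d$, each $p_{k,n}$ sends Haar measure to Haar measure. This completes the induction.

\subsection{Lifting disjointness}\label{disj}

\begin{Prop}\label{orth}
Let $\lambda$ be a self-joining of $\til T$ whose projection on $X\times X$ is $\mu\ot\mu$. Then $\int f\ot\ov f\,d\lambda=0$ for every $f\in L^2(\til\mu)\ominus L^2(\mu)$.
\end{Prop}
\begin{proof}
Let $\psi_1,\psi_2\in\Psi_k$, and let $\til x,\til x'$ lie over a pair $(x,x')\in G_k$. Write $a_{k+1}=(u,d,b)$ for the label of $\til x$. This label does not change along $\til T^l\til x$, $0\leq l<\ell_k$. If $\psi_1=g\ot\chi$, then (\ref{next}) gives
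$$
\psi_1(\til T^l\til x)=\chi(d)\,\psi_1^{w}(T^lx),\qquad w=c^k(u).
$$
A similar formula holds for $\psi_2$ and $\til x'$. By (\ref{decor}), the average of $\psi_1\ot\ov{\psi_2}$ over the first $\ell_k$ points of the orbit of $(\til x,\til x')$ has modulus at most $\eta_k$. Since $\lambda$ is invariant and projects on $\mu\ot\mu$, it follows that
$$
\Bigl|\int\psi_1\ot\ov{\psi_2}\,d\lambda\Bigr|\leq5\eta_k.
$$
Now let $f=f_{j,l}$ and $k\geq j,l$. By the choice of $\Psi_k$ and the Cauchy--Schwarz inequality,
$$
\Bigl|\int f\ot\ov f\,d\lambda\Bigr|\leq5\eta_kD_k^2+2^{-k}(2\|f\|_2+2^{-k}).
$$
The right side tends to $0$ as $k\to\infty$. The functions $f_{j,l}$ are dense in $L^2(\til\mu)\ominus L^2(\mu)$, and the result follows.
\end{proof}

We deduce (i). Let $S$ be an automorphism of $(Y,\nu)$ disjoint from $T$, and consider a joining of $\til T$ with $S$. Take the relatively independent product over $Y$ of two copies of this joining. The two $X$-coordinates are conditionally independent given $y$, and each is independent of $y$. So they are independent, and Proposition~\ref{orth} applies to the resulting self-joining $\lambda$ of $\til T$. For $f\perp L^2(\mu)$ we obtain
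$$
\|\E(f\,|\,Y)\|_2^2=\int f\ot\ov f\,d\lambda=0.
$$
For $f\in L^2(\mu)$, the function $\E(f\,|\,Y)$ is constant by assumption. Hence the joining is product measure, which proves (i).

Taking for $S$ an arbitrary identity, we also see that $\til T$ is ergodic.

\subsection{The second copy of $\til T$}\label{second}
We now prove (ii). Expectations are taken with respect to $\til\mu\ot\rho$. For $\til x=(x,a_0,a_1,\ldots)$ and $z\in Z$ put
$$
a^{(k)}=a_k+\beta_k(R^{-t_k(x)}z)\in A_k.
$$
Given $(x,z)$, this element is Haar distributed. We first show that the $a^{(k)}$ are almost compatible.

Write $n=n_k(x)$, $z'=R^{-t_{k+1}(x)}z$ and $a_{k+1}=(u,d,b)$. Then $R^{-t_k(x)}z=R^nz'$, and (\ref{next}) yields
$$
p_{k,n}(a^{(k+1)})-a^{(k)}=c^k_n(u+\beta'_k(z'))-c^k_n(u)-\beta_k(R^nz').
$$
Given $x$, the variables $u$ and $z'$ are independent, with Haar distribution and distribution $\rho$ respectively. So (\ref{code}) and (\ref{prob}) give
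$$
\E\bigl|p_{k,n_k(x)}(a^{(k+1)})-a^{(k)}\bigr|\leq3r_k\vep_k.
$$
Both elements in this difference are Haar distributed given $x$. Applying (\ref{lusin}) conditionally on $x$, and then (\ref{eps}), we get
$$
\E\bigl|P^x_{j,k+1}(a^{(k+1)})-P^x_{j,k}(a^{(k)})\bigr|\leq2^{-k}\qquad(j\leq k).
$$
Consequently the limits
$$
a'_j=\lim_{k\to\infty}P^x_{j,k}(a^{(k)})
$$
exist almost everywhere, and
\beq\label{close}
\E|a'_j-a^{(j)}|\leq2^{1-j}.
\eeq

Given $(x,z)$, each $a'_j$ is Haar distributed, being a limit of such variables. By (\ref{lusin}), Borel maps preserve convergence in mean of Haar distributed variables. Hence $a'_j=p_{j,n_j(x)}(a'_{j+1})$ almost everywhere. Thus
$$
\Phi(\til x,z)=(x,a'_0,a'_1,\ldots)
$$
takes values in $\til X$, and its conditional distribution given $z$ is $\til\mu$.

Next we check equivariance. Suppose that $Tx\notin B_j$, and let $k\geq j$. When $(\til x,z)$ is replaced by $(\til T\til x,Rz)$, none of $a_k$, $R^{-t_k(x)}z$ and $P^x_{j,k}$ changes. So $a'_j$ does not change either. This applies to all large $j$, whence
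$$
\Phi\circ(\til T\times R)=\til T\circ\Phi.
$$

It remains to recover $z$. The difference $a'_k-a_k$ is a function of $(\til x,\Phi)$. By (\ref{close}), its mean distance from $\beta_k(R^{-t_k(x)}z)$ is at most $2^{1-k}$. For $j\leq k$, the observable $\beta_k$ has coordinates $\alpha_j\circ R^t$ for all $0\leq t<r_k$. Selecting in $a'_k-a_k$ the coordinate with $t=t_k(x)$, we obtain a function of $(\til x,\Phi)$ whose mean distance from $\alpha_j(z)$ is at most $2^{1-k}$. Therefore every $\alpha_j(z)$, and so $z$ itself, is measurable with respect to $(\til x,\Phi)$. This proves (ii) and completes the proof of Theorem~\ref{main}.

\subsection{Factors of self-joinings}

\begin{Cor}\label{factor}
Let $\cc$ be a class such that $\cc^\perp$ contains an aperiodic automorphism. Then every ergodic compressible automorphism $R$ is a factor of an ergodic self-joining of a member of $\cc^\perp$. In particular this holds for $\cc=\cw$.
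\end{Cor}
\begin{proof}
Apply Theorem~\ref{main} to an aperiodic $T\in\cc^\perp$. Then $\til T\in\cc^\perp$. The distribution of $(\til x,\Phi)$ is a self-joining of $\til T$ isomorphic to $\til T\times R$. It is ergodic if $R$ is weakly mixing.

In general, take a typical ergodic component of $\til\mu\ot\rho$. Since $\til T$ and $R$ are ergodic, its images under $\til x$, $\Phi$ and $z$ are still $\til\mu$, $\til\mu$ and $\rho$. Moreover $z$ is still a function of $(\til x,\Phi)$.
\end{proof}

\begin{Cor}\label{mixing}
There is an automorphism in $\cw^\perp$ with an ergodic self-joining that has a non-trivial mixing factor. This factor can be chosen of rank one, or with countable Lebesgue spectrum.

Consequently, if $\cc$ is the class of mixing automorphisms, or of mildly mixing ones, or of those with Lebesgue spectrum, then $\cc^\perp$ is not closed under ergodic self-joinings. In each case there is an ergodic automorphism with no largest factor in $\cc^\perp$.
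\end{Cor}
\begin{proof}
Mixing automorphisms of rank one exist by \cite{Or}. They are compressible by Proposition~\ref{rank}, so Corollary~\ref{factor} applies.

For the second example, Salem's theorem \cite{Sa} provides a probability measure $\sigma$ on $\T$, carried by a set of Hausdorff dimension $3/4$, with $\widehat\sigma(n)=O(|n|^{-1/3})$. We may take it symmetric. The Gaussian automorphism $R$ with spectral measure $\sigma$ is mixing, and it is compressible by Proposition~\ref{thin}. As in \cite{Ne-Pa}, its factor of even functions has countable Lebesgue spectrum. Indeed, the spectral types of the even chaoses are the measures $\sigma^{*2n}$, $n\geq1$, which are absolutely continuous. The density of $\sigma^{*4}$ is continuous and positive at $0$, so $\sigma^{*4n}$ is equivalent to Lebesgue measure for all large $n$.

Take this $R$, and take for $T$ an irrational rotation. For each of the three classes, $\til T\in\cw^\perp\subset\cc^\perp$, while $\til T\times R$ is ergodic and has a non-trivial factor in $\cc$. A largest factor of $\til T\times R$ in $\cc^\perp$ would contain both copies of $\til T$. It would thus be the whole system, which is impossible.
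\end{proof}

The theorem also restricts the classes which can behave like the K-automorphisms.

\begin{Cor}
Let $\cc$ be a class of ergodic automorphisms. Assume that $\cc^\perp$ contains an aperiodic automorphism and is closed under ergodic self-joinings. Then every member of $\cc$ is mixing and has no factor of positive local rank, and its maximal spectral type on the functions of zero mean vanishes on all thin sets.
\end{Cor}
\begin{proof}
Otherwise, by Propositions~\ref{rank}--\ref{thin}, some member of $\cc$ has a non-trivial compressible factor. By Corollary~\ref{factor} it shares this factor with a member of $\cc^\perp$, a contradiction.
\end{proof}

\begin{Remark}\em
Elements of $\cw^\perp$ are disjoint from Bernoulli shifts, so they have zero entropy, and so do all factors of their joinings. We do not know whether every ergodic automorphism of zero entropy is such a factor. In particular, the results above do not settle the case of horocycle flows, or that of an arbitrary Gaussian automorphism with singular spectral measure.
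\end{Remark}

\end{document}
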